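\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\CC{{\mathbb C}}
\DeclareMathOperator*{\E}{{\mathbb E}}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Distinct distances from few points in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the vertex set of a generic simplex in $\reals^d$, or any set of $2d$ points in general position, and let $P$ be a set of $n$ other points. We show that, for all sufficiently large $d$, there are $\Omega(n^{1/(d-1)})$ distinct distances between $S$ and $P$. This is tight whenever $S$ has rational coordinates. The bound follows from a sharp Elekes--Szab\'o theorem for quadrics: a quadratic polynomial in $k$ variables, whose off-diagonal rank exceeds an absolute constant, has $O(N^{k-2})$ zeros on any product of $N$-element sets of complex numbers.
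\end{abstract}

\section{Introduction}

Erd\H os, Lov\'asz, and Vesztergombi~\cite{ELV} asked how few distinct distances can occur between three fixed points and $n$ other points of the plane. Elekes and Szab\'o~\cite{ESz} showed that $O(\sqrt n)$ is possible for a collinear triple, and that a noncollinear triple gives at least $n^{0.502}$. The latter exponent was raised to $6/11$ by Sharir and Solymosi~\cite{SS} and to $7/12$ by Solymosi and Zahl~\cite{SZ}, and its true value is unknown.

In $\reals^d$ the triangle becomes a simplex, and the trivial lower bound is $\Omega(n^{1/d})$. We find the exact order of magnitude when $d$ is large. The number of distances is $\Omega(n^{1/(d-1)})$ for every simplex outside an explicit determinantal variety, and for \emph{every} set of $d+O(1)$ points in general position, where $O(1)$ stands for a suitable absolute constant. Every rational configuration attains this bound (Theorem~\ref{thm:dist}). For the regular simplex the exponent $1/(d-1)$ is correct already for $d\ge5$ (Proposition~\ref{prop:reg}). We do not improve the planar bound.

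\paragraph{The general setup.}
These questions belong to the theory begun by Elekes and R\'onyai~\cite{ER} and Elekes and Szab\'o~\cite{ESz}. A nonzero polynomial $F$ of bounded degree has $O(N^{k-1})$ zeros on a product $A_1\times\cdots\times A_k$ of $N$-element sets, and one seeks the correct exponent when $F$ does not encode a group operation. For $k=3$ the bound $O(N^{11/6})$ of Raz, Sharir, and de Zeeuw~\cite{RSZ} was improved over the reals to $O(N^{12/7})$ in~\cite{SZ}, while the construction of Makhul, Roche-Newton, Warren, and de Zeeuw~\cite{MRWZ} gives $\Omega(N^{3/2})$. For $k\ge4$ there is the bound $O(N^{k-4/3})$, due to Raz, Sharir, and de Zeeuw~\cite{RSZ4} when $k=4$ and, over the reals, to Chernikov, Peterzil, and Starchenko~\cite{CPS} in general. For our problem this can give at best the exponent $1/(d-1/3)$.

A quadratic polynomial with integer coefficients takes some value $\Omega(N^{k-2})$ times on $\{1,\ldots,N\}^k$, by the pigeonhole principle. We prove that no other sets and no other coefficients do better, provided that the variables are sufficiently mixed. The \emph{off-diagonal rank} of a quadratic polynomial $Q$ is the largest rank of a matrix $(M_{ij})_{i\in I,\,j\in J}$, where $I$ and $J$ are disjoint and $M_{ij}$ is the coefficient of $x_ix_j$. This notion comes from the work of Liu~\cite{Liu} and Keil~\cite{Keil} on solutions in primes and in dense sets of integers. Theorem~\ref{thm:quad} states that if the off-diagonal rank is at least an absolute constant $K$, then
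$$
\bigl|\{x\in A_1\times\cdots\times A_k \mid Q(x)=0\}\bigr| = O(N^{k-2}),
$$
with an absolute constant of proportionality. The integers cannot be assumed in advance to be extremal: Pohoata~\cite{Poh} recently used number fields to refute Elekes's expansion conjecture, with a quadratic polynomial in two variables.

We follow the outline of the circle method, integrating over all additive characters of $\CC$. The Cauchy--Schwarz inequality leaves a bilinear sum, and the task is to bound the measure of the ``major arcs'', the characters at which this sum is large. If the bilinear form is diagonal, the sum factors, and the Szemer\'edi--Trotter theorem controls each factor.

The difficulty is that a general form cannot be diagonalized, since an arbitrary grid does not survive a linear change of variables. We instead arrange the image of the grid in a tree, one level for each coordinate, and show that each level imposes a one-dimensional condition on a major arc. The branching of the tree is not under our control. However, the branching numbers along every path multiply to the size of the grid, so a loss at one level is repaid at another. This is why the exponent comes out exactly.

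\section{Zeros of a quadratic polynomial on a grid}

Let $Q\in\CC[x_1,\ldots,x_k]$ be quadratic, and let $A_1,\ldots,A_k\subset\CC$ have $N$ elements each. We fix the constants
$$
s=3000,\qquad m=2\cdot10^9,\qquad T=10^4m^2,\qquad K=mT,
$$
and assume that $Q$ has off-diagonal rank at least $K$. We will show that a uniformly random point of the grid satisfies $Q=0$ with probability $O(N^{-2})$. All implied constants in this section are absolute, so we may assume that $N$ exceeds any given absolute constant.

We write $\E$ for an average over a finite set, and $z\cdot y=\sum z_iy_i$. The letter $\chi$ ranges over the compact group of characters of the \emph{discrete} group $(\CC,+)$, with its Haar probability measure. Thus $\int\chi(t)\,d\chi$ equals $1$ if $t=0$, and $0$ otherwise.

\paragraph{Reduction to a bilinear sum.}
Choose disjoint sets $I,J$ of $K$ indices for which the matrix $M$ of mixed coefficients is nonsingular. Fix all the other variables, and write
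$Q=x^{\top}My+Q_1(x)+Q_2(y)$. The probability that $Q=0$ is $\int\E\chi(Q)\,d\chi$, and the Cauchy--Schwarz inequality gives
$$
|\E\chi(Q)|^2\le\E_x\Bigl|\E_y\chi\bigl(x^{\top}My+Q_2(y)\bigr)\Bigr|^2
\le\E_{y,y'}\Bigl|\E_x\chi\bigl(x^{\top}M(y-y')\bigr)\Bigr| .
$$
As in Hal\'asz's concentration inequality~\cite{Hal}, we split the variables into groups of full rank. Partition $I$ into $T$ groups of size $m$. The last inner average is a product of $T$ averages, one for each group, so its modulus is at most the mean of the $T$-th powers of their moduli. For each group choose $m$ columns that form with it a nonsingular submatrix of $M$. Fix $y'$ and the coordinates of $y$ outside these columns. They contribute only a factor of modulus $1$ that depends on the variables of the group. Hence $|\E\chi(Q)|^2$ is at most the largest of $T$ functions of the form
$$
\beta(\chi)=\max_{|f|\le1}\ \E_{y\in Y}\Bigl|\E_{z\in Z}f(z)\chi(z\cdot y)\Bigr|^T .
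$$
Here $Y\subset\CC^m$ is a product of $m$ sets of size $N$, the set $Z$ is the image of another such product under an invertible linear map, and $f$ ranges over complex functions on $Z$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\int\beta(\chi)^{1/2}\,d\chi=O(N^{-2}).
\end{equation}

\paragraph{The one-dimensional estimate.}
We use the Szemer\'edi--Trotter theorem~\cite{ST}, in the complex form of T\'oth~\cite{Toth} and Zahl~\cite{Zahl}: $p$ points and $\ell$ lines in $\CC^2$ have $O((p\ell)^{2/3}+p+\ell)$ incidences. The next lemma is a variant, without the logarithm, of the standard bound on collinear triples in a Cartesian product (see, e.g.,~\cite{RN}).

\begin{lemma}\label{lem:one}
Let $A\subset\CC$ have $N$ elements, let $L\ge1$, and let $\nu$ be a finitely supported measure on $\CC$, of total mass at most $1$, with all atoms at most $1/L$. Put
$g_\nu(\chi)=\E_{a,a'\in A}\bigl|\sum_t\nu(t)\chi(t(a-a'))\bigr|^2$. Then
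$$
\int g_\nu(\chi)^3\,d\chi=O\Bigl(\frac1{NL}+\frac1{L^2}+\frac1{N^3}\Bigr).
$$
\end{lemma}

\noindent{\bf Proof.}
We may assume that $L$ is an integer. The integral is the weighted number of solutions of $\sum_{i=1}^3(t_i-t_i')(a_i-a_i')=0$, so it is monotone in $\nu$. It is also convex in $\nu$, because $g_\nu$ is. A probability measure with atoms at most $1/L$ is a convex combination of uniform measures on $L$-element sets. So we may take $\nu$ to be uniform on a set $B$ of size $L$.

For a finite set $S\subset\CC$ and $\theta\ne0$, let $r_S(\theta)$ be the probability that $s_1-s_2=\theta(s_3-s_4)$, for independent uniform $s_i\in S$. We claim that every finite set $\Theta$ of nonzero slopes satisfies
\begin{equation}\label{eq:slopes}
\sum_{\theta\in\Theta}r_S(\theta)=O\Bigl(\frac{|\Theta|^{1/2}}{|S|}+\frac{|\Theta|}{|S|^2}\Bigr).
\end{equation}
Indeed, $|S|^4r_S(\theta)$ is the sum of $|\ell\cap(S\times S)|^2$ over the lines $\ell$ of slope $\theta$. No line has more than $|S|$ points of $S\times S$, and for $2\le j\le|S|$ only $O(|S|^4/j^3)$ lines have $j$ or more. The lines with more than $j_0\ge1$ points thus contribute $O(|S|^4/j_0)$ in total, and the others at most $j_0|S|^2$ for each slope. Taking $j_0=1+|S|/|\Theta|^{1/2}$ gives (\ref{eq:slopes}).

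Put $w_i=a_i-a_i'$, and let
$$
p(w)=\int\prod_{i=1}^3\Bigl|\E_{t\in B}\chi(tw_i)\Bigr|^2d\chi
$$
be the probability of the equation, given $w=(w_1,w_2,w_3)$. If $w\ne0$ then $p(w)\le1/L$. Hence the triples with a zero coordinate contribute at most $N^{-3}+3/(NL)$ to the expectation of $p(w)$. For the other triples, dropping one factor of the integrand shows that $p(w)\le r_B(w_i/w_j)$ for all $i\ne j$.

Let $1\le H\le c\min\{L,N\}$, for a small constant $c$, and let $\Theta_H$ be the set of $\theta$ with $r_B(\theta)\ge1/(LH)$. By (\ref{eq:slopes}) for $B$, we have $|\Theta_H|=O(H^2)$. By (\ref{eq:slopes}) for $A$, the event $w_i/w_j\in\Theta_H$ has probability $O(H/N)$. The $w_i$ are independent, so the Loomis--Whitney inequality shows that this event holds for all three pairs $i<j$ with probability $O((H/N)^{3/2})$. Summing over dyadic $H$, the triples without a zero coordinate contribute
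$$
O\Bigl(\frac1{L\min\{L,N\}}+\sum_{H\le N}\frac1{LH}\Bigl(\frac HN\Bigr)^{3/2}\Bigr)
=O\Bigl(\frac1{NL}+\frac1{L^2}\Bigr). \eqno\Box
$$

\paragraph{One coordinate at a time.}
Identify $\CC^j$ with the span of the first $j$ coordinate vectors of $\CC^m$. A \emph{flag} is a chain of subspaces $0=V_0\subseteq V_1\subseteq\cdots\subseteq V_m$ with $V_j\subseteq\CC^j$. An index $j$ is \emph{simple} if $V_j=V_{j-1}+\CC v_j$, for a vector $v_j$ whose $j$-th coordinate is $1$.

Given a flag and a nonempty set $Z'\subseteq Z$, the \emph{$j$-cell} of $z\in Z'$ is
$$
[z]_j=\{z'\in Z'\mid z'\cdot v=z\cdot v\ \text{ for all }v\in V_j\},
$$
and we put $L_j(z)=|[z]_{j-1}|/|[z]_j|$. These are the branching numbers of the introduction, and their product is $|Z'|/|[z]_m|$. For $C\subseteq Z'$, write
$\widehat C(\chi,v)=|Z'|^{-1}\sum_{z\in C}\chi(z\cdot v)$.

On the side of $Y$, call $U\subseteq Y$ a \emph{$j$-fan} if its points agree in the coordinates $j+1,\ldots,m$ and have distinct $j$-th coordinates. For $W\subseteq Y$, let $F_j(W)\le N$ be the largest size of a $j$-fan in $W$. Choosing the coordinates of a point of $W$ in the order $m,m-1,\ldots,1$, we see that
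\begin{equation}\label{eq:fan}
|W|\le F_1(W)\cdots F_m(W).
\end{equation}

We will consider $j$-fans $U$ such that, for some $\rho>0$ and some $|f|\le1$,
\begin{align}
\Bigl|\frac1{|Z'|}\sum_{z\in C}f(z)\chi(z\cdot y)\Bigr|&\ge\rho
&&\text{for all }y\in U,\label{eq:large}\\
|\widehat C(\chi,y-y')|&\le\rho^2/2
&&\text{for all }y,y'\in U\text{ with }y-y'\notin V_j.\label{eq:small}
\end{align}
Multiply the sums in (\ref{eq:large}) by numbers $\epsilon_y$ of modulus $1$ that make them positive, average over $y$, and apply the Cauchy--Schwarz inequality in $z$. This yields
$$
\rho^2\le\frac1{|Z'|}\sum_{z\in C}\Bigl|\E_{y\in U}\epsilon_y\chi(z\cdot y)\Bigr|^2
\le\E_{y,y'\in U}|\widehat C(\chi,y-y')| .
$$
In view of (\ref{eq:small}), we conclude that
\begin{equation}\label{eq:pairs}
\E_{y,y'\in U}\mathbf 1[y-y'\in V_j]\,|\widehat C(\chi,y-y')|\ge\rho^2/2 .
\end{equation}

\begin{lemma}\label{lem:step}
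Fix $Z'$, a flag, a simple index $j$, numbers $\rho,\tau>0$ and $L\ge1$, and a set $C\subseteq Z'$ on which $L_j(z)\ge L$. The characters $\chi$ for which some $f$ and some $j$-fan $U$ of size at least $\tau N$ satisfy (\ref{eq:large}) and (\ref{eq:small}) lie in a set of measure
$$
O\Bigl(\rho^{-12}\tau^{-6}\Bigl(\frac1{NL}+\frac1{L^2}+\frac1{N^3}\Bigr)\Bigr).
$$
\end{lemma}

\noindent{\bf Proof.}
For each $(j-1)$-cell $E$, define a measure on $\CC$ by
$$
\nu_E(t)=|\{z\in C\cap E\mid z\cdot v_j=t\}|\,/\,|E| .
$$
The set being counted lies in one $j$-cell, so the atoms of $\nu_E$ are at most $1/L$. If $y-y'\in V_j$, then $y-y'=(y_j-y_j')v_j+v$ with $v\in V_{j-1}$, and $z\cdot v$ is constant on each $E$. Therefore
$$
|\widehat C(\chi,y-y')|\le\sum_E\frac{|E|}{|Z'|}\Bigl|\sum_t\nu_E(t)\chi\bigl(t(y_j-y_j')\bigr)\Bigr| .
$$
Substitute this in (\ref{eq:pairs}) and apply the Cauchy--Schwarz inequality. The numbers $y_j$ are distinct and make up at least a $\tau$-fraction of the $j$-th factor $A$ of $Y$. With $g_\nu$ defined by this $A$, we get
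$$
\sum_E\frac{|E|}{|Z'|}\,g_{\nu_E}(\chi)\ge\frac{\rho^4\tau^2}4 .
$$
The left-hand side does not depend on $f$ or $U$. By convexity its third moment obeys the bound of Lemma~\ref{lem:one}, and Markov's inequality finishes the proof.
$\Box$

\medskip
We can now bound the measure of the major arcs.

\begin{proposition}\label{prop:arcs}
For $N^{-4}\le b\le1/2$, the set $\Sigma=\{\chi\mid\beta(\chi)\ge2b\}$ has measure $O(N^{-2}b^{-1/4})$.
\end{proposition}

\noindent{\bf Proof.}
Put $\lambda=b^{1/T}$. For each $\chi\in\Sigma$ there are a function $|f|\le1$ and a set $W\subseteq Y$ such that
\begin{equation}\label{eq:W}
|W|\ge bN^m,\qquad
\Bigl|\E_{z\in Z}f(z)\chi(z\cdot y)\Bigr|\ge\lambda\quad\text{for all }y\in W.
\end{equation}

\noindent{\bf Case 1: $b\ge N^{-1/6}$.}
Take $Z'=Z$ and $V_j=\CC^j$. Every index is simple, condition (\ref{eq:small}) is vacuous, and $\prod_jL_j(z)=N^m$ for every $z$.

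We partition $Z$ into labeled classes. If $L_j(z)\ge Nb^{-6}$ for some $j$, we label $z$ by one such index. Otherwise at least $s$ indices satisfy $L_j(z)\ge Nb^{1/20}$, for if not, then
$$
N^m<N^mb^{-6s+(m-s)/20}\le N^m .
$$
We then label $z$ by a set $J$ of $s$ such indices. The number of classes is some $\kappa=O(1)$.

Let $\chi\in\Sigma$. By (\ref{eq:W}) and the pigeonhole principle, there are a class $C$ and a set $W'\subseteq W$, of size at least $bN^m/\kappa$, on which (\ref{eq:large}) holds with $\rho=\lambda/\kappa$.

If $C$ is labeled by an index $j$, then (\ref{eq:fan}) gives $F_j(W')\ge bN/\kappa$. By Lemma~\ref{lem:step}, with $L=Nb^{-6}$, these characters have measure
$$
O\bigl(\lambda^{-12}b^{-6}(b^6N^{-2}+N^{-3})\bigr)=O(\lambda^{-12}N^{-2}).
$$
If $C$ is labeled by a set $J$, then (\ref{eq:fan}) gives $F_j(W')\ge(b/\kappa)^{1/s}N$ for some $j\in J$. By Lemma~\ref{lem:step}, with $L=Nb^{1/20}$, these characters have measure $O(\lambda^{-12}b^{-6/s-1/10}N^{-2})$. There are $O(1)$ choices of $C$ and $j$, and $12/T+6/s+1/10<1/4$, so this case is complete.

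\medskip
\noindent{\bf Case 2: $b<N^{-1/6}$.}
Now $b^{-1/4}>N^{1/24}$, so it is enough to show that $\meas\Sigma=O(N^{-1.96})$. The coordinate flag may be useless in this range, because one coordinate could determine $z$ completely. We use flags adapted to $Z$ instead. Put
$$
\eta=N^{-5/T},\qquad\delta=\eta^2/4,\qquad\Lambda=N^{2s+4},\qquad R=\eta^{-1}\delta^{-m^2}.
$$
Our choice of $T$ gives $R\eta^{-12}=O(N^{1/100})$. Also $\lambda\ge N^{1/T}\eta\ge2^{m+2}\eta$.

\smallskip
\emph{Stable pieces.}
For a nonempty $S\subseteq Z$, let $V_j(S)$ be the span of the vectors $v\in\CC^j$ for which $z\cdot v$ takes at most $\Lambda$ values on $S$. These spaces form a flag, and they can only grow when $S$ shrinks. Call $S$ \emph{stable} if all its subsets of size at least $\delta|S|$ have the same flag as $S$. Since $\sum_j\dim V_j\le m^2$, every $S$ has a stable subset of size at least $\delta^{m^2}|S|$. Removing such subsets repeatedly, we partition $Z$ into at most $R$ stable \emph{pieces}, each of size at least $|Z|/R$, and a remainder of size at most $\eta|Z|$.

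Fix a piece $Z'$, with its flag $(V_j)$. We claim that
\begin{equation}\label{eq:outside}
\meas\{\chi\mid|\widehat C(\chi,v)|>2\delta\}\le\frac1{\delta^2\Lambda}
\qquad\text{for all }C\subseteq Z'\text{ and }v\in\CC^j\setminus V_j .
\end{equation}
To see this, note that at most $\Lambda$ values of $z\cdot v$ are taken by more than $|Z'|/\Lambda$ points of $Z'$ each. By stability, fewer than $\delta|Z'|$ points take these values. Deleting these points from $C$ leaves a set $C'$ with $\int|\widehat{C'}(\chi,v)|^2d\chi\le1/\Lambda$, and (\ref{eq:outside}) follows from Markov's inequality.

\smallskip
\emph{Classes within a piece.}
Put $e_j=\dim V_j-\dim V_{j-1}$, and call $j$ \emph{idle} if $e_j=0$. If $e_j=1$ then $j$ is simple, because those generators of $V_j$ that lie in $\CC^{j-1}$ belong to $V_{j-1}$. If there are six or more idle indices, we make $Z'$ a single class, labeled by a set $J$ of six of them.

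Suppose that there are at most five. Since $\sum_je_j\le m$, at most five indices have $e_j\ge2$, and these $e_j$ add up to at most $10$. Moreover $\dim V_m\ge m-5$, so each $m$-cell lies in an affine subspace of dimension at most $5$. Such a subspace contains at most $N^5$ points of $Z$, because $Z$ is an invertible linear image of a grid. As $|Z'|\ge N^{m-1}$, we obtain
$$
\prod_jL_j(z)\ge N^{m-6}\qquad\text{for every }z\in Z'.
$$
On the other hand, by the definition of the flag, each $(j-1)$-cell splits into at most $\Lambda^{e_j}$ $j$-cells. Hence $L_j(z)\le N\Lambda^{e_j}$ for all $j$, outside an exceptional set of at most $m|Z'|/N\le\eta|Z'|$ points, which we discard. Each remaining point has $L_j(z)\ge N^{0.99}$ for at least $s$ simple indices. Otherwise we would have
$$
N^{m-6}\le N^5\Lambda^{10}\,(N\Lambda)^s\,N^{0.99m},
$$
whereas $m/100>11+10(2s+4)+s(2s+5)$. We label the point by a set $J$ of $s$ such indices. In this way every piece is divided into at most $2^m$ classes.

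\smallskip
\emph{Counting the characters.}
Let $\chi\in\Sigma$. The remainder and the discarded points contribute at most $2\eta$ to the average in (\ref{eq:W}). So for each $y\in W$, some class $C$ of some piece $Z'$ satisfies the inequality in (\ref{eq:large}) with $\rho=\eta$. There are at most $2^mR\le N$ classes, so a single class $C$ works for at least $N^{m-5}$ points $y$. Let $J$ be its label. At least $N^{|J|-5}$ of these points agree in all the coordinates outside $J$. By (\ref{eq:fan}), they contain a $j$-fan $U$, for some $j\in J$, with
$$
|U|\ge N^{1-5/|J|}.
$$
The differences of points of $U$ are supported on $J$, so they belong to a set of at most $N^{2s}$ vectors that depends only on $Y$ and $J$. Since $2\delta=\eta^2/2$, it follows from (\ref{eq:outside}) that (\ref{eq:small}) holds, unless $\chi$ lies in a set that depends only on $C$ and has measure at most $sN^{2s}/(\delta^2\Lambda)\le N^{-3}$. Assume that $\chi$ is outside this set.

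If $j$ is idle, then $y-y'\in V_j\subseteq\CC^{j-1}$ forces $y=y'$. Then (\ref{eq:pairs}) gives $\eta^2/2\le1/|U|\le N^{-1/6}$, which is false. So $j$ is simple and $|J|=s$. Lemma~\ref{lem:step}, with $\rho=\eta$, $\tau=N^{-5/s}$ and $L=N^{0.99}$, places $\chi$ in a set of measure
$$
O(\eta^{-12}N^{30/s}N^{-1.98})=O(\eta^{-12}N^{-1.97}).
$$
Summing over the $O(R)$ choices of $C$ and $j$, we get $\meas\Sigma=O(N^{-1.96})$.
$\Box$

\medskip
The characters with $\beta<4N^{-4}$ contribute $O(N^{-2})$ to the integral in (\ref{eq:goal}). By Proposition~\ref{prop:arcs}, those with $2b\le\beta<4b$ contribute $O(N^{-2}b^{1/4})$, and these terms form a convergent series over dyadic $b\le1/2$. This establishes (\ref{eq:goal}), and with it our main theorem.

\begin{theorem}\label{thm:quad}
There are absolute constants $K$ and $C_0$ with the following property. If $Q\in\CC[x_1,\ldots,x_k]$ is a quadratic polynomial of off-diagonal rank at least $K$, and $A_1,\ldots,A_k\subset\CC$ have $N$ elements each, then $Q$ has at most $C_0N^{k-2}$ zeros in $A_1\times\cdots\times A_k$. In particular, $Q$ takes at least $N^2/C_0$ values on this grid.
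\end{theorem}

\noindent{\bf Remark.}
Some hypothesis on the mixed terms is needed. The nonsingular form $x_1^2+\cdots+x_{k-1}^2-x_k^2$ has $\Omega_k(N^{k-1})$ zeros with coordinates in $\{\sqrt1,\ldots,\sqrt N\}$. The polynomial $(x_1-x_2)^2+x_1+x_3+\cdots+x_k$, adapted from~\cite{MRWZ}, encodes no group operation and still has $\Omega_k(N^{k-3/2})$ integer zeros in $[-N,N]^k$.

\section{Distinct distances from few points in $\reals^d$}

We return to distances. Let $p_0,\ldots,p_d\in\reals^d$ be affinely independent, and let $\phi_i$ be the affine function that equals $1$ at $p_i$ and $0$ at the other vertices. Its gradient $u_i$ is normal to the facet opposite $p_i$. Call the simplex \emph{oblique} if the matrix $(u_i\cdot u_j)_{i\in I,\,j\in J}$ is nonsingular for some disjoint sets $I,J$ of $K$ indices. Up to scaling its rows and columns, this is a matrix of cosines of dihedral angles.

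For $d\ge2K$, all simplices outside a proper algebraic subvariety are oblique. Indeed, the determinant is a rational function of the vertices, and $u_1,\ldots,u_d$ can be any basis. For the standard basis with $e_{K+i}$ replaced by $e_i+e_{K+i}$, $1\le i\le K$, one of the determinants equals $1$.

Put $p_0$ at the origin. For $q\in\reals^d$, let $X_i=|q-p_i|^2$. Differentiating the identities $1=\sum_i\phi_i(x)$ and $q\cdot x=\sum_i(q\cdot p_i)\phi_i(x)$ gives $\sum_iu_i=0$ and $q=\sum_i(q\cdot p_i)u_i$. Hence
$$
\sum_i(X_i-|p_i|^2)\,u_i=-2q .
$$
So $(X_0,\ldots,X_d)$ determines $q$, and it is a zero of the polynomial
$$
Q(X_0,\ldots,X_d)=\Bigl|\sum_i(X_i-|p_i|^2)\,u_i\Bigr|^2-4X_0 .
$$
The coefficient of $X_iX_j$, for $i\ne j$, is $2u_i\cdot u_j$. If the simplex is oblique, and each vertex determines at most $N$ distances to a set $P$ of $n$ points, then Theorem~\ref{thm:quad} gives $n\le C_0N^{d-1}$.

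A bounded number of additional points makes the obliqueness assumption unnecessary. We say that a set is in \emph{general position} if any $d+1$ of its points are affinely independent.

\begin{proposition}\label{prop:oblique}
If $d\ge12K$, then any $d+4K+1$ points in general position in $\reals^d$ include the vertices of an oblique simplex.
\end{proposition}

\noindent{\bf Proof.}
Put $h=4K$ and $B=\{1,\ldots,h\}$, and call the points $p_0,\ldots,p_d,p_1',\ldots,p_h'$. Suppose that the simplex $p_0\cdots p_d$ is not oblique. Form a second simplex, with functions $\phi_i'$ and normals $u_i'$, by replacing $p_t$ with $p_t'$ for all $t\in B$. Comparing values at $p_0,\ldots,p_d$, we find that for $i\notin B$,
$$
\phi_i'=\phi_i+\sum_{t\in B}\phi_i'(p_t)\,\phi_t,\qquad\text{so}\qquad
u_i'=u_i+\sum_{t\in B}\phi_i'(p_t)\,u_t .
$$
Choose disjoint sets $I,J$ of $h$ indices outside $B$. The matrix $G_I=(\phi_i'(p_t))_{t\in B,\,i\in I}$ is nonsingular. Indeed, a combination of the $\phi_i'$, $i\in I$, that vanishes at $p_1,\ldots,p_h$ also vanishes at $d+1-h$ vertices of the second simplex, and is therefore zero. The same holds for $G_J$. The Gram matrices $\Gamma$ and $\Gamma'$ of the two sets of normals satisfy
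$$
\Gamma'_{IJ}=\Gamma_{IJ}+\Gamma_{IB}G_J+G_I^{\top}\Gamma_{BJ}+G_I^{\top}\Gamma_{BB}G_J .
$$
The first three terms have rank less than $K$ each. The last has rank $4K$, since $u_1,\ldots,u_h$ are linearly independent. Thus $\Gamma'_{IJ}$ has rank more than $K$, and the second simplex is oblique.
$\Box$

\medskip
For the matching construction, let $S$ be any finite set of rational points, scaled so as to be integral. Cut $(0,dR^2]$ into $dR$ intervals of length $R$. One of them contains $|q|^2$ for at least $R^{d-1}/d$ points $q\in\{1,\ldots,R\}^d$. For $p\in S$, the integer $|q-p|^2$ differs from $|q|^2$ by $O_S(R)$. These points therefore determine only $O_S(R)$ distances to $S$. Together with the lower bound, this gives the following result.

\begin{theorem}\label{thm:dist}
Let $d\ge12K$. Let $S\subset\reals^d$ be the vertex set of an oblique simplex, or a finite set of at least $d+4K+1$ points in general position. For every set $P$ of $n$ points in $\reals^d$, some point of $S$ determines at least $(n/C_0)^{1/(d-1)}$ distinct distances to $P$. If $S$ has rational coordinates, the minimum number of distinct distances between $S$ and $n$ other points is $\Theta_S(n^{1/(d-1)})$.
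\end{theorem}

The regular simplex is not oblique, since all its dihedral angles are equal. It has the same exponent nevertheless, and in much lower dimensions. Here we use a theorem of Cushman, Demeter, and Wu~\cite{CDW}: if $D\subset\reals$ has $N$ elements and $\gamma(t)=(t,t^2)$, then
$\gamma(t_1)+\gamma(t_2)+\gamma(t_3)=\gamma(t_4)+\gamma(t_5)+\gamma(t_6)$
has $O_\varepsilon(N^{3+\varepsilon})$ solutions in $D^6$, for every $\varepsilon>0$.

\begin{proposition}\label{prop:reg}
For every $d\ge5$, the minimum number of distinct distances between the vertices of a regular simplex in $\reals^d$ and $n$ other points is $n^{1/(d-1)+o(1)}$.
\end{proposition}

\noindent{\bf Proof.}
Realize the vertices as the standard basis of $\reals^{d+1}$, in the hyperplane $\sum q_i=1$. The construction above, applied to the integer points of this hyperplane, gives the upper bound. For the lower bound, the squared distances $X_i=|q|^2+1-2q_i$ satisfy
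$$
(d+1)\Bigl(4+\sum X_i^2\Bigr)=\Bigl(2+\sum X_i\Bigr)^2 .
$$
Let $D$ be the set of squared distances that occur, and put $N=|D|$. Fix $X_6,\ldots,X_d$, in one of $N^{d-5}$ ways. Put $v=\sum_{i=0}^2\gamma(X_i)$ and $v'=\sum_{i=3}^5\gamma(X_i)$. The equation becomes $(d+1)(v_2+v_2'+c)=(v_1+v_1'+c')^2$, for constants $c,c'$. It says that the point $(v_1,(d+1)v_2-v_1^2)$ lies on the line
$$
y=2(v_1'+c')x+(v_1'+c')^2-(d+1)(v_2'+c).
$$
The point determines $v$, and the line determines $v'$.

Let $w(v)$ be the number of triples in $D^3$ that yield $v$. Then $\max w\le2N$, $\sum w=N^3$, and $\sum w^2=O(N^{3+\varepsilon})$, whence $\sum w^{3/2}=O(N^{3+\varepsilon})$. Split the points and the lines into dyadic classes by weight. By the Szemer\'edi--Trotter theorem, each of the $O(\log^2N)$ pairs of classes accounts for
$$
O\Bigl(\bigl(\textstyle\sum w^{3/2}\bigr)^{4/3}+\max w\cdot\sum w\Bigr)=O(N^{4+2\varepsilon})
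$$
solutions. Hence $n=O_\varepsilon(N^{d-1+3\varepsilon})$.
$\Box$

\section{Discussion}

Theorem~\ref{thm:quad} says that the upper bound familiar from the circle method survives when intervals of integers are replaced by arbitrary sets. The hypothesis was used only through one nonsingular block of mixed coefficients. The same proof thus applies to $x^{\top}My+Q_1(x)+Q_2(y)$ for completely arbitrary functions $Q_1$ and $Q_2$.

Our value of $K$ is enormous, just under $10^{32}$, and we made no attempt to reduce it. The correct threshold is presumably small. Proposition~\ref{prop:reg} suggests that the exponent $1/(d-1)$ may be valid for every simplex once $d\ge5$. We have not proved this even for large $d$, because Theorem~\ref{thm:dist} omits the simplices that are not oblique. Their polynomials have bounded off-diagonal rank, and the square terms, which our first step throws away, must then play a role.

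Our method needs many variables, and it says nothing about three points in the plane or four points in space. Those remain the most attractive cases of the problem.

Finally, it would be interesting to prove the analogous bound $O(N^{k-D})$ for polynomials of degree $D$ whose rank is large in a suitable sense. Lemma~\ref{lem:one} already allows two sets of different sizes, as an induction on $D$ would require. What is missing is a substitute for the factorization into $T$ independent averages, which relied on the mixed terms being linear in each group of variables.

\end{document}
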